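# Exact tail asymptotics for Gaussian fields with tame covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered Gaussian field on a subset of $\mathbb R^n$ with maximal variance one. Suppose that its canonical metric is doubling and that, to first order, its covariance is built from analytic functions and real powers. We prove that
$$\mathbb P(\sup X>u)\sim \mathcal C\,u^a(\log u)^k\,\Psi(u),\qquad k\in\{0,\dots,n\},$$
and identify $a$ and $k$ by a single packing number. We assume no local stationarity, self-similarity, additivity or non-degeneracy, and the set of maximal variance may be singular. The bound on $k$ is sharp, and the doubling condition cannot be dropped. We also solve in every dimension, with an explicit constant, the problem that Dębicki, Hashorva and Liu treated in dimension two.

## 1. Introduction

Let $X(t)$, $t\in T\subset\mathbb R^n$, be a centered Gaussian field with standard deviation $\sigma$, where $\sup\sigma=1$. Write $r$ for its correlation, $d_X(s,t)=\|X(s)-X(t)\|_2$ for its canonical pseudometric, and $\Psi$ for the standard normal tail. We study the exact asymptotics of $\mathbb P(\sup_TX>u)$ as $u\to\infty$.

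### Previous results

Pickands [Pic] treated stationary processes, and Piterbarg and Prisyazhnyuk [PP] treated a unique maximum of the variance. Locally additive and locally stationary fields are covered in [Pi1, CL].

Beyond these classes, progress has been made model by model.

- Dębicki, Hashorva and Liu [DHL] take $n=2$ and let $1-r$ and $1-\sigma$ be sums of two regularly varying functions of linear forms. They reduce the problem to six cases, proved separately.
- Kobelkov and Piterbarg [KP] and Piterbarg [Pi2] allow more general variances under local homogeneity.
- Bai, Dębicki and Liu [BDL] allow non-stationary local models. These must be self-similar under a diagonal scaling, with the variance splitting over three groups of coordinates.
- Novikov [No] recently treated $1-\sigma\sim t_1^\beta+t_2^\beta+(t_1t_2)^b$ and found a regime with a factor $\log u$.

For smooth non-degenerate fields there is the Euler characteristic approximation [AT, Ch]. For general fields there are entropy bounds [AS, Sa], a reduction to the Laplace transform of the supremum [Li], and a criterion for $\mathbb P(\sup X>u)\sim\Psi(u)$ [Ta].

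To my knowledge, no earlier result determines the form of the asymptotics without prescribing a local model or regime.

### Main results

Fix a polynomially bounded o-minimal structure on the real field. "Definable" refers to this structure [vdD]. The reader may take $\mathbb R_{\rm an}^{\mathbb R}$ [Mi1]. It contains polynomials, analytic functions restricted to compact boxes, and all real powers $|x|^\alpha$. It is closed under arithmetic, composition, case distinctions by inequalities, and suprema or infima over variables.

We write $A=(1\pm\varepsilon)B$ for $(1-\varepsilon)B\le A\le(1+\varepsilon)B$. In a pseudometric space, $B(t,\tau)$ is the closed ball, and $N(A,\tau)$ is the largest number of points of $A$ at mutual distances greater than $\tau$. The space is *doubling* if $N(B(t,2\tau),\tau)$ is bounded. Equivalently, $N(B(t,R),\tau)\le D(R/\tau)^\kappa$ for some $D,\kappa$ and all $R\ge\tau$.

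**Theorem 1.** Let $T\subset\mathbb R^n$ be definable. Let $X$ be a separable, a.s. bounded, centered Gaussian field on $T$ with Borel covariance and $\sup\sigma=1$. Assume:

**(T)** For every $\varepsilon\in(0,1)$ there are $\delta\in(0,1)$ and definable functions $h,\gamma$ such that
$$(1-\sigma(t))\wedge\delta=(1\pm\varepsilon)h(t)\quad\text{for } t\in T,$$
$$(1-r(s,t))\wedge\delta=(1\pm\varepsilon)\gamma(s,t)\quad\text{if }\sigma(s),\sigma(t)>1-\delta .$$

**(D)** For some $\delta_0\in(0,\frac12)$, the pseudometric $d_X$ is doubling on $\{\sigma>1-\delta_0\}$.

Then there are $\mathcal C\in(0,\infty)$, $a\ge0$ and $k\in\{0,\dots,n\}$ such that
$$\mathbb P\Big(\sup_TX>u\Big)\sim\mathcal C\,u^a(\log u)^k\,\Psi(u).\tag{1}$$
The exponents are determined by
$$u^a(\log u)^k\asymp N_{d_X}\big(\{\sigma\ge1-u^{-2}\},\,1/u\big).\tag{2}$$

Condition (T) holds in particular if the covariance is definable. Condition (D) is automatic in the following three classes.

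**Corollary 2.** Assume $\sup_T\sigma=1$. Then (1) and (2) hold in each of these cases.

1. $T$ is compact and definable, $X$ is continuous, and $\sigma$ has a unique maximum at $t_0$. As $s,t\to t_0$,
$$1-\sigma(t)\sim h(t),\qquad 1-r(s,t)\sim\sum_{i=1}^p|f_i(s)-f_i(t)|^{\alpha_i},$$
where $\alpha_i>0$ and $h,f_1,\dots,f_p$ are arbitrary definable functions.
2. $T$ is bounded and definable. Either $X$ has stationary increments on $\mathbb R^n$, with $X(0)=0$ and a continuous definable variogram, or $X=\sigma\xi$ with $\sigma$ definable and $\xi$ stationary with continuous definable correlation.
3. $X$ has a real-analytic covariance on an open set, and $T$ is a compact subanalytic subset of that set.

To illustrate (2), take Novikov's model, in which $1-r\sim|s_1-t_1|^\alpha+|s_2-t_2|^\alpha$ and $\alpha<\beta$. The packing number is comparable to the number of integer pairs $0\le i,j\le u^{2/\alpha-2/\beta}$ with $ij\le u^{4/\alpha-2/b}$. This count gives the orders in all four regimes of [No].

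Theorem 1 follows from a result that also covers trends and threshold-dependent fields.

**Theorem 3.** Let $(T_u)_{u\ge1}$ be a definable family of nonempty subsets of $\mathbb R^n$. Let $\xi_u$ be a centered unit-variance Gaussian field on $T_u$ with Borel correlation. Let $w_u\to\infty$ at most polynomially in $u$, and let $g_u:T_u\to[0,\infty)$ be Borel with $\inf g_u=0$. Equip $T_u$ with $\rho_u(s,t)=w_u\|\xi_u(s)-\xi_u(t)\|_2$. Assume:

**(D′)** $N(B(t,R),\tau)\le D(R/\tau)^\kappa$ for $0<\tau\le1\le R$, with $D,\kappa$ independent of $u$ and $t$.

**(T′)** For every $\varepsilon\in(0,1)$ there are definable functions $\tilde g(u,t)$ and $\tilde\rho(u,s,t)$ such that, for large $u$,
$$1+g_u=(1\pm\varepsilon)(1+\tilde g),\qquad \rho_u\wedge\varepsilon^{-1}=(1\pm\varepsilon)\tilde\rho .$$

Then, for some $\mathcal C\in(0,\infty)$, $a\ge0$ and $k\in\{0,\dots,n\}$,
$$\mathbb P\big(\exists t\in T_u:\ \xi_u(t)>w_u+g_u(t)/w_u\big)\sim\mathcal C\,u^a(\log u)^k\,\Psi(w_u).$$

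We always use the $\rho_u$-continuous version of $\xi_u$, which exists by Dudley's theorem.

**Proposition 4 (sharpness).**

1. For every $n$, some field with semialgebraic covariance satisfies (D) and has $k=n$.
2. Some continuous process on $[0,1]$ with semialgebraic covariance has
$$\mathbb P(\sup X>u)\asymp u^{1/2}(\log u)^{-1/4}\Psi(u).$$
Thus (D) cannot be omitted.

Condition (T) cannot be omitted either, since regularly varying variances produce arbitrary real powers of $\log u$ [DHL].

Like Pickands' constant, which it includes, $\mathcal C$ is obtained as a limit and not in closed form. For the model of [DHL], extended to any dimension and any number of linear forms, Theorem 11 gives one explicit formula of Pickands–Piterbarg type.

### Method

We construct a definable measure that gives comparable mass to all balls at the correlation scale. The excursion probability is then approximated, with arbitrarily small relative error, by a finite combination of local moments of the sojourn time for this measure. These moments are close to integrals of definable functions, and such integrals cannot oscillate. Thus no tangent field has to be identified.

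Sojourn times were developed for such problems by Berman [Be], and dividing by the sojourn time appears in [Al, DY]. For subanalytic functions, the power-logarithmic form of parameter integrals is due to Comte, Lion and Rolin [CLR]. See [MW] for volume exponents in general o-minimal structures.

## 2. Gaussian estimates

In this section $\xi$ has unit variance, $w\ge2$, and $\rho(s,t)=w\|\xi(s)-\xi(t)\|_2$ satisfies (D′). Constants depend only on $D$ and $\kappa$ unless indicated. For a function $g\ge0$ and $\eta\in[0,1]$, put
$$Y=w(\xi-w),\qquad E_\eta=\{t:Y(t)>g(t)-\eta\}.$$

The normal hazard rate is at least $w$ on $[w,\infty)$ and at most $w+1/w\le 2w$ on $(-\infty,w]$. Hence
$$\Psi\big(w+(x-y)/w\big)\le e^{-x+2y}\,\Psi(w)\qquad(x,y\ge0).\tag{3}$$

Fix $t$ and write $\xi(s)=r(s,t)\xi(t)+\zeta(s)$, with $\zeta$ independent of $\xi(t)$. Since $1-r=\rho^2/(2w^2)$,
$$Y(s)=r(s,t)Y(t)-\tfrac12\rho(s,t)^2+w\zeta(s).\tag{4}$$
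The field $w\zeta$ vanishes at $t$, and its canonical pseudometric is at most $\rho$. For $\delta\le1$ let $V_\delta=\sup_{B(t,\delta)}w|\zeta|$. Dudley's bound gives
$$\mathbb EV_\delta\le C\int_0^\delta\sqrt{\log(2D\tau^{-\kappa})}\,d\tau\le C\sqrt\delta.$$
By the Borell–TIS inequality (see [AT] for both results),
$$\mathbb P(V_\delta>x)\le Ce^{-cx^2/\delta}.\tag{5}$$

**Lemma 5.** For every set $A$, all $s,t$ and all $x\ge0$:

(a) $\mathbb P(\sup_AY>x)\le Ce^{-x}N(A,1)\Psi(w)$.

(b) $\mathbb P(Y(s)>-1,\ Y(t)>-1)\le Ce^{-\rho(s,t)^2/16}\Psi(w)$.

(c) $\mathbb P(\sup_AY>x)\ge c_xN(A,1)\Psi(w)$ for some $c_x>0$.

*Proof.* (a) On $B(t,1)$ we have $\xi\le\xi(t)^++V_1/w$. By (3) and (5), the probability for this ball is at most
$$\mathbb P(V_1>w^2+x)+\mathbb E\,\Psi\big(w+(x-V_1)/w\big)\le Ce^{-x}\Psi(w).$$
Now cover $A$ by $N(A,1)$ unit balls.

(b) Put $d=\rho(s,t)/w$. The sum $\xi(s)+\xi(t)$ has variance $4-d^2$, and we may assume $d<2$. On the given event its standardization exceeds
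$$(w-1/w)(1+d^2/8)\ge w+(\rho^2/16-1)/w.$$
Apply (3).

(c) Let $Z$ count the points with $Y>x$ in a $1$-separated subset of $A$ of size $N=N(A,1)$. Then $\mathbb EZ\ge c_xN\Psi(w)$. By (b) and (D′), $\mathbb EZ^2\le CN\Psi(w)$. Use $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. ∎

**Lemma 6.** Let $0<\delta<\eta/10$ and $A\subset B(t,\delta)$. Suppose that $g\le w^2$ on $A$ and that $g$ oscillates by at most $4\delta$ on $A$. Then
$$\mathbb P(A\cap E_0\ne\emptyset,\ A\not\subset E_\eta)\le Ce^{-c\eta^2/\delta}\Psi(w).$$

*Proof.* Suppose $s\in A\cap E_0$. If $V_\delta\le w^2$, then $\xi(t)>0$, and therefore $Y(t)\ge Y(s)-V_\delta>g(s)-V_\delta$. If moreover $V_\delta\le\eta/4$, then (4) gives, for every $s'\in A$,
$$Y(s')>g(s)-\delta^2-\eta/2>g(s')-\eta.$$
So the event in question forces $V_\delta>\eta/4$, together with either $V_\delta>w^2$ or $Y(t)>-V_\delta$. By (3), its probability is at most
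$$\mathbb P(V_\delta>w^2)+\Psi(w)\,\mathbb E\big[e^{2V_\delta};V_\delta>\eta/4\big].$$
Conclude by (5) and the Cauchy–Schwarz inequality. ∎

For a Euclidean distance matrix $(\rho_{ij})_{0\le i,j\le m}$ and numbers $g_i\ge0$, define
$$F_m\big((\rho_{ij}),(g_i)\big)=\mathbb E\min_{0\le i\le m}\exp\big(W_i-\tfrac12\operatorname{Var}W_i-g_i\big),$$
where $W$ is centered Gaussian with $\operatorname{Var}(W_i-W_j)=\rho_{ij}^2$. Tilting by $\exp(W_0-\frac12\operatorname{Var}W_0)$ replaces $W$ by $W-W_0$. Hence $F_m$ does not depend on the choice of $W$. Taking $W_0=0$ shows that $F_m$ is continuous and at most $1$.

**Lemma 7.** Fix $m,\eta,M$. As $w\to\infty$, uniformly over all fields and points with $\rho(t_i,t_j)\le M$ and $g(t_i)\le M$,
$$\frac{\mathbb P(t_0,\dots,t_m\in E_\eta)}{\Psi(w)}=e^\eta F_m\big((\rho(t_i,t_j)),(g(t_i))\big)+o(1).$$

*Proof.* By compactness we may assume that the data converge to $(\rho_{ij}),(g_i)$. The event $Y(t_0)>-\eta$ has probability $(e^\eta+o(1))\Psi(w)$. Conditionally on it, $Y(t_0)+\eta$ converges in law to a standard exponential variable $\mathsf e$.

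By (4), the vector $(Y(t_i)+\eta)_i$ then converges to $(\mathsf e+W_i-\rho_{0i}^2/2)_i$, where $W_0=0$ and $W$ is independent of $\mathsf e$. Finally,
$$\mathbb P\Big(\mathsf e>\max_i\big(g_i+\rho_{0i}^2/2-W_i\big)\Big)=F_m.\qquad∎$$

## 3. Integrals of definable functions

We use cell decomposition and uniform finiteness [vdD], and two further results.

**Growth** [Mi2]. A definable function of $u$ is eventually zero or asymptotic to $cu^\lambda$ with $c\ne0$.

**Preparation** [DS]. Let $f_1,\dots,f_l$ be definable functions of $(x,y)\in\mathbb R^m\times\mathbb R$, and let $\varepsilon>0$. There is a finite definable partition such that, on each piece,
$$f_i(x,y)=A_i(x)\,|y-\theta(x)|^{\lambda_i}\,U_i(x,y),\qquad |U_i-1|<\varepsilon .$$
Here $A_i$, $\theta$, $U_i$ and the powers are definable, and $y\neq\theta(x)$ on the piece.

The common centre $\theta$ can also be deduced from the case $l=1$. Consider two centres at distance $\Delta(x)$. If one of the $|y-\theta_i|$ is below $\varepsilon\Delta$, the other is nearly $\Delta$. If both exceed $\Delta/\varepsilon$, they are nearly equal. The rest splits into finitely many pieces on which both are nearly constant multiples of $\Delta$.

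A *log-monomial of degree $k$* is a function $f\prod_{j=1}^k\log G_j$, where $f\ge0$ and $G_j\ge e$ are definable. We allow $f=\infty$ on a definable set.

**Lemma 8.** Let $F(x,y)$ be a log-monomial of degree $k$, with $y\in\mathbb R^j$. For every $\varepsilon>0$,
$$\int F(x,y)\,dy=(1\pm\varepsilon)M(x),$$
where $M$ is a finite sum of log-monomials of degree at most $k+j$.

*Proof.* All terms are nonnegative, so relative errors are preserved under sums and integrals. By Tonelli's theorem we may take $j=1$. The set $\{f=\infty\}$ contributes $\infty$ on a definable set of $x$, and $0$ elsewhere.

On the remaining set, prepare $f,G_1,\dots,G_k$ and refine the partition into cells. Graphs contribute nothing. On any other cell, $z=|y-\theta(x)|$ ranges over an interval $(\alpha(x),\omega(x))$. We may assume that each of the conditions $\alpha=0$ and $\omega=\infty$ holds everywhere or nowhere on the cell. Up to arbitrarily small relative error, the integrand is
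$$A(x)z^\lambda\prod_i L_i(z),\qquad L_i(z)=\log\big(A_i(x)z^{\lambda_i}\big)\ge\tfrac12 .$$

If $\lambda_i>0$, then $\alpha>0$ and $L_i(z)=L_i(\alpha)+\lambda_i\log(z/\alpha)$. If $\lambda_i<0$, then $\omega<\infty$ and $L_i(z)=L_i(\omega)+|\lambda_i|\log(\omega/z)$. If $\lambda_i=0$, then $L_i$ depends only on $x$. All summands are nonnegative. Those depending only on $x$ have the form $\frac12\log G$ with $G\ge e$ definable.

Expanding the product, we obtain log-monomials in $x$ of degree $k-p-q$, multiplied by
$$K=\int_\alpha^\omega z^\lambda\log^p(z/\alpha)\log^q(\omega/z)\,dz.$$
Here $p=0$ if $\alpha=0$, and $q=0$ if $\omega=\infty$. In either of these cases, scaling shows that $K$ is infinite or a constant multiple of $\omega^{\lambda+1}$ or $\alpha^{\lambda+1}$.

Otherwise $K=\alpha^{\lambda+1}\phi(\omega/\alpha)$, where $\phi$ is positive and continuous on $(1,\infty)$. As $v\downarrow1$, we have $\phi(v)\sim c(v-1)^{p+q+1}$. As $v\to\infty$,
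$$\phi(v)\sim\begin{cases}c\,v^{\lambda+1}\log^pv,&\lambda>-1,\\ c\log^{p+q+1}v,&\lambda=-1,\\ c\log^qv,&\lambda<-1.\end{cases}$$
Use these expressions near the two ends, and a step function in between. This approximates $K$, with arbitrarily small relative error, by a sum of log-monomials of degree at most $p+q+1$. ∎

**Lemma 9.** (a) Let $f\ge0$ be definable, and suppose that $I(u)=\int_{\mathbb R^j}f(u,y)\,dy$ is finite for large $u$. Then $I$ is eventually zero, or $I(u)\sim cu^a(\log u)^k$ with $c>0$ and $k\in\{0,\dots,j\}$.

(b) Let $M(u,x)$ be a finite sum of finite-valued log-monomials in two real variables. There are $\nu,K>0$ such that, for every sufficiently large fixed $x_0$ and all large $u$,
$$M(u,x)\le Cx^KM(u,x_0)\qquad(x_0\le x\le u^\nu).$$

*Proof.* (a) By the growth theorem, each approximant $M$ from Lemma 8 has the stated behaviour. Its exponents do not depend on $\varepsilon$. The upper and lower limits of $I(u)/(u^a\log^ku)$ therefore have ratio at most $(1+\varepsilon)/(1-\varepsilon)$ for every $\varepsilon$.

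(b) Prepare all functions occurring in $M$ with respect to $x$. The cell boundaries and centres are finitely many definable functions of $u$. For some $\nu>0$, each is eventually bounded or eventually at least $u^{2\nu}$ in absolute value.

Take $x_0\ge1$ larger than twice all the bounds. For large $u$, the interval $[x_0,u^\nu]$ lies in one cell, and $c\le|x-\theta|/|x_0-\theta|\le Cx$ on it. So each prepared function satisfies $f(u,x)\le Cx^{K}f(u,x_0)$. Since $\log G\ge1$, we also have $\log G(u,x)\le Cx\log G(u,x_0)$. Multiplying and summing proves the claim. ∎

## 4. Definable uniform measures

Let $(T_p)$ be a definable family of subsets of $\mathbb R^n$. A *definable family of measures* on it is a finite sum of images of measures $f(p,y)\,dy$ on $\mathbb R^j$, $0\le j\le n$, under maps $\varphi(p,\cdot):\{f(p,\cdot)>0\}\to T_p$. Both $f\ge0$ and $\varphi$ must be definable in $(p,y)$.

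The next lemma takes the place of local stationarity.

**Lemma 10.** Let each $T_p$ carry a bounded Borel pseudometric $\rho_p$ satisfying (D′) with common constants. Suppose that a definable function $\tilde\rho(p,s,t)$ satisfies
$$\tfrac12(\rho_p\wedge1)\le\tilde\rho\le2(\rho_p\wedge1).$$
Then for every $\delta\in(0,1]$ there are a definable family of measures $\mu_p$ and a constant $C$ such that
$$1\le\mu_p(B(t,\delta))\le C\qquad\text{for all $p$ and all }t\in T_p.$$
Consequently, uniformly in $p$ and in Borel sets $A$,
$$\mu_p(A)\le C'N(A,1),\qquad \mu_p(T_p)\asymp N(T_p,1).\tag{6}$$

*Proof.* Statement (6) follows from the ball estimates and (D′) by covering and packing. We prove the ball estimates by induction on $n$. For $n=0$, use a unit mass.

After a semialgebraic change of coordinates, assume $T_p\subset(-1,1)^n$. We suppress $p$. Let $\pi$ be the first coordinate, and put $\tilde B(t,\tau)=\{s:\tilde\rho(t,s)\le\tau\}$. For $\tau<1/2$,
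$$B(t,\tau/2)\subset\tilde B(t,\tau)\subset B(t,2\tau).$$
Let $m(t,\tau)$ be the length of $\pi\tilde B(t,\tau)$. This set is a union of boundedly many points and intervals, so $m$ is definable. For $\tau<1/100$, the triangle inequality gives
$$m(t,\tau)\le m(s,10\tau)\le m(t,50\tau)\qquad\text{for }s\in B(t,3\tau).\tag{7}$$

*Choice of scales.* We claim that there are a finite set $\mathcal R\subset(0,\delta/100)$ and a constant $C_0\ge1$ such that, for every $(p,t)$, some $\tau\in\mathcal R$ satisfies
$$m(t,50\tau)\le C_0\,m(t,\tau).\tag{8}$$
Prepare $m$ with respect to $\tau$, taking $\varepsilon=1/2$. For each $(p,t)$ there are at most $M$ cell boundaries and centres, where $M$ does not depend on $(p,t)$.

Choose $M+1$ values $\tau<\delta/100$ for which the intervals $[\tau/2,100\tau]$ are disjoint. One of these intervals contains no boundary and no centre. For that value, $\tau$ and $50\tau$ lie in the same cell, and $|50\tau-\theta|/|\tau-\theta|\in[\frac12,99]$. This proves (8).

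*Construction.* Apply the induction hypothesis, with radius $\min\mathcal R$, to the slices $T\cap\{\pi=c\}$, parametrized by $(p,c)$. This gives measures $\nu_c$. For $\tau\in\mathcal R$ put
$$\mu^\tau(ds)=\int_{-1}^1\frac{\mathbf 1\{m(s,10\tau)>0\}}{m(s,10\tau)}\,\nu_c(ds)\,dc,\qquad Z_\tau=\pi\{t:m(t,\tau)=0\},$$
where $0/0=0$.

The set $\{t:m(t,\tau)=0\}$ is totally bounded. It is therefore covered by finitely many sets $\tilde B(t_i,\tau)$ with $m(t_i,\tau)=0$. Each of these has finite projection, because a definable null subset of $\mathbb R$ is finite. Hence $Z_\tau$ is finite. By uniform finiteness its size is bounded in $p$, and its ordered elements are definable functions of $p$. Thus
$$\mu=\sum_{\tau\in\mathcal R}\Big(C_0\,\mu^\tau+\sum_{c\in Z_\tau}\nu_c\Big)$$
is a definable family of measures.

*Upper bound.* By (6) for the slices, $\nu_c(\tilde B(t,\tau))\le C$, and this mass vanishes unless $c\in\pi\tilde B(t,\tau)$. If $m(t,\tau)=0$, it follows that $\mu^\tau(\tilde B(t,\tau))=0$. Otherwise (7) gives
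$$\mu^\tau(\tilde B(t,\tau))\le m(t,\tau)\cdot\frac{C}{m(t,\tau)}=C.$$
By (D′), boundedly many such sets cover a $\delta$-ball. The boundedly many remaining terms $\nu_c$ also give that ball bounded mass.

*Lower bound.* Given $t$, choose $\tau$ as in (8). If $m(t,\tau)=0$, then $\pi t\in Z_\tau$, and $\nu_{\pi t}(B(t,\delta))\ge1$.

Otherwise, for each $c\in\pi\tilde B(t,\tau)$, the slice at $c$ contains a point of $B(t,2\tau)$. Hence $\nu_c(B(t,3\tau))\ge1$. By (7) and (8),
$$\mu^\tau(B(t,3\tau))\ge\frac{m(t,\tau)}{m(t,50\tau)}\ge\frac1{C_0}.\qquad∎$$

## 5. Proofs of Theorems 3 and 1

### Proof of Theorem 3

We take $u$ large and usually omit it from the notation. The probability to be evaluated is $\mathbb P(E_0\ne\emptyset)$.

**Step 1: order of magnitude and truncation.** Use (T′) with $\varepsilon=1/2$, and put
$$g^*=1+\tilde g,\qquad T_u^x=\{t\in T_u:g^*\le x\}.$$
Then $\frac12g^*\le1+g\le\frac32g^*$, so $T_u^x\ne\emptyset$ for $x\ge4$. The corresponding function $\tilde\rho\wedge1$ satisfies the hypothesis of Lemma 10.

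Apply Lemma 10 with $p=(u,x)$, and then Lemma 8 to the total mass. This shows that $N(T_u^x,1)$ is comparable to a sum of log-monomials of degree at most $n$. By the growth theorem and Lemma 9(b), there is $x_0\ge4$ such that
$$N_u:=N(T_u^{x_0},1)\asymp u^a(\log u)^k,\qquad N(T_u^x,1)\le Cx^KN_u\quad(x\ge1).\tag{9}$$
Lemma 9(b) gives the second bound for $x\le u^\nu$. For larger $x$ it holds after increasing $K$, because $N(T_u,1)\le D(2w_u)^\kappa$ grows at most polynomially. We have $k\le n$, and $a\ge0$ since $N_u\ge1$.

The layer $\{j\le g<j+1\}$ is contained in $T_u^{2j+4}$. Summing Lemma 5(a) over layers, and applying Lemma 5(c) to $T_u^{x_0}$, gives
$$\mathbb P(E_0\neq\emptyset)\asymp N_u\Psi(w),\tag{10}$$
$$\mathbb P(E_0\not\subset T_u^L)\le CN_u\Psi(w)\sum_{j>L/2-2}(2j+4)^Ke^{-j}\qquad(L\ge x_0).$$
The last sum tends to zero as $L\to\infty$. It therefore suffices to fix $L\ge x_0$, replace $T_u$ by $T_u^L$, and prove that $P(u)/(u^a\log^ku)$ converges, where
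$$P(u):=\mathbb P(E_0\ne\emptyset)/\Psi(w).$$
Positivity and finiteness of the final limit follow from (10).

From now on $0\le g\le2L$ and $N(T_u,1)\asymp N_u$. Constants may depend on $L$. Fix $\varepsilon\in(0,1)$.

**Step 2: passage to sojourn times.** Let $\delta<\varepsilon/10$. By (T′), choose a definable $\hat g$ with $|g-\hat g|\le\delta$. Put
$$\rho'(s,t)=\rho(s,t)+|\hat g(s)-\hat g(t)|.$$
Splitting the range of $\hat g$ into intervals of length $\tau/2$ shows that $\rho'$ satisfies (D′), and that
$$N_{\rho'}(A,\tau)\le C\tau^{-\kappa-1}N(A,1)\qquad(\tau\le1).$$
Also, $\rho'\wedge1$ is within a factor $2$ of a definable function. Lemma 10 therefore gives a definable family of measures $\mu$ for which every $\rho'$-ball of radius $\delta$ has mass at least $1$, and
$$\mu(A)\le C_\mu N(A,1).\tag{11}$$

Put $S_\eta=\mu(E_\eta)$. Cover $T_u$ by at most $C\delta^{-\kappa-1}N_u$ balls of $\rho'$-radius $\delta$. If $E_0\neq\emptyset$ and $S_\varepsilon<1$, one of these balls meets $E_0$ and is not contained in $E_\varepsilon$. By Lemma 6, this has probability at most
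$$C\delta^{-\kappa-1}e^{-c\varepsilon^2/\delta}N_u\Psi(w).$$
The constants in this bound do not depend on $\delta$ or $\mu$. We can therefore fix $\delta$, and with it $\mu$, so that
$$\mathbb E[S_0\wedge1]\le\mathbb P(E_0\ne\emptyset)\le\mathbb E[S_\varepsilon\wedge1]+\varepsilon N_u\Psi(w).\tag{12}$$

**Step 3: localization.** Let $\eta\in\{0,\varepsilon\}$ and $\psi(x)=1/(x\vee1)$. Then
$$S_\eta\wedge1=\int_{E_\eta}\psi(S_\eta)\,d\mu.$$
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Define the local sojourn time
$$S_\eta(t)=\int_{E_\eta}\chi(\rho(s,t))\,\mu(ds).$$
By (11), $S_\eta(t)\le M_R$ for a deterministic constant $M_R$ independent of $u$. Since $\psi$ is $1$-Lipschitz, Lemma 5(b) gives
$$\mathbb E\Big|S_\eta\wedge1-\int_{E_\eta}\psi(S_\eta(t))\,\mu(dt)\Big|\le C\Psi(w)\iint_{\rho>R}e^{-\rho^2/16}\,d\mu\,d\mu .$$
By (11) and (D′), we can fix $R$ so large that the right side is at most $\varepsilon N_u\Psi(w)$.

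**Step 4: polynomial approximation.** By (3) and (11), $\mathbb ES_\eta\le CC_\mu N_u\Psi(w)$. Choose a polynomial $\sum_mc_mx^m$ so close to $\psi$ on $[0,M_R]$ that substituting it for $\psi$ costs at most a further $\varepsilon N_u\Psi(w)$.

By (11), the set
$$\Omega_m=\{(t_0,\dots,t_m):\rho(t_0,t_i)\le R+1\text{ for all }i\}$$
has $\mu^{\otimes(m+1)}$-measure $O(N_u)$. Fubini's theorem and Lemma 7 give
$$\frac1{\Psi(w)}\,\mathbb E\int_{E_\eta}S_\eta(t)^m\,\mu(dt)=e^\eta I_m(u)+o(N_u),$$
where
$$I_m(u)=\int F_m\big((\rho(t_i,t_j)),(g(t_i))\big)\prod_{i=1}^m\chi(\rho(t_0,t_i))\,d\mu^{\otimes(m+1)}.$$
Put $J=\sum_mc_mI_m$. For large $u$, (12) yields
$$J-3\varepsilon N_u\le P\le e^\varepsilon J+4\varepsilon N_u.$$
Since $P\le CN_u$ by (10), we conclude that
$$|P(u)-J(u)|\le C\varepsilon N_u,\tag{13}$$
with $C$ independent of $\varepsilon$.

**Step 5: convergence.** We show that each $I_m(u)/(u^a\log^ku)$ converges.

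By Tietze's theorem, the integrand of $I_m$ is a continuous function, on a compact cube, of the variables $\rho(t_i,t_j)\wedge(2R+2)$ and $g(t_i)$. By the Weierstrass theorem and (T′), for every $\varepsilon'>0$ it is uniformly within $\varepsilon'$ of a definable function $f$ for large $u$.

The function $f\mathbf 1\{f>\varepsilon'\}$ is definable and nonnegative. It vanishes outside $\Omega_m$ and differs from the integrand by at most $2\varepsilon'$. Its integral $\tilde I_m$ therefore satisfies
$$\tilde I_m=O(N_u),\qquad |I_m-\tilde I_m|\le C_m\varepsilon'N_u,$$
with $C_m$ independent of $\varepsilon'$.

Because $\mu$ is a definable family, $\tilde I_m$ is a finite sum of Lebesgue integrals of nonnegative definable functions. By Lemma 9(a) and the bound $\tilde I_m=O(N_u)$, the ratio $\tilde I_m/(u^a\log^ku)$ has a finite limit. Letting $\varepsilon'\to0$ gives the same conclusion for $I_m$.

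Hence $J/(u^a\log^ku)$ converges. By (13), the upper and lower limits of $P/(u^a\log^ku)$ differ by at most $C\varepsilon$. Since $\varepsilon$ was arbitrary, the limit exists. ∎

### Proof of Theorem 1

Take $h$ from (T) with $\varepsilon=1/2$, and put $T_u=\{h\le1/u\}$. For large $u$, we have $1-\sigma\le3/(2u)$ on $T_u$ and $1-\sigma\ge1/(2u)$ outside it. Set
$$\xi=X/\sigma,\qquad w_u=u,\qquad g_u=u^2(1/\sigma-1).$$
Then $X(t)>u$ is equivalent to $Y(t)>g_u(t)$. The identity
$$d_X(s,t)^2=2\sigma(s)\sigma(t)(1-r(s,t))+(\sigma(s)-\sigma(t))^2\tag{14}$$
shows that, where $\sigma\ge1/2$,
$$\tfrac12\rho_u\le u\,d_X\le\rho_u+u|\sigma(s)-\sigma(t)|.\tag{15}$$

The last term is at most $3/2$ on $T_u$, so (D) implies (D′). On $T_u$ we also have $g_u=(1+o(1))u^2(1-\sigma)$ and $\rho_u=u\sqrt{2(1-r)}$, so (T) implies (T′). Theorem 3 thus applies to $T_u$.

By the Borell–TIS inequality, the set $\{\sigma\le1-\delta_0\}$ contributes $o(\Psi(u))$. The rest of $T\setminus T_u$ is covered by $O(u^\kappa)$ balls of $d_X$-radius $1/u$. Each of these satisfies (D′), by (15), and $g_u\ge u/2$ outside $T_u$. By Lemma 5(a), they contribute $O(u^\kappa e^{-u/2}\Psi(u))$ in total. This proves (1).

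For (2), put $x=2x_0$ and $A_u=\{1-\sigma\le x/u^2\}$. For large $u$,
$$T_u^{x_0}\subset A_u\subset T_u^{4x+2}.$$
On $A_u$, the last term of (15) is $o(1)$. Hence (9) and (D′) give
$$N_{d_X}(A_u,\sqrt x/u)\asymp u^a\log^ku.$$
Replacing $u$ by $u\sqrt x$ gives (2). ∎

## 6. Proofs of Corollary 2 and Proposition 4

### Proof of Corollary 2

By (14), condition (D) holds whenever $\sqrt{1-r}$ is doubling on $\{\sigma>1-\delta_0\}$.

**Case 1.** Choose a ball $U$ about $t_0$ on which both equivalences hold within $1\pm\varepsilon$. Choose $\delta$ such that $\sigma\le1-\delta$ outside $U$. Then (T) holds with $h\wedge\delta$, redefined as $\delta$ outside $U$, and with the given sum truncated at $\delta$.

On a $\sqrt{1-r}$-ball of radius $2\tau$ in $U$, each $f_i$ ranges over an interval of length $C\tau^{2/\alpha_i}$. Split it into boundedly many intervals of length $c\tau^{2/\alpha_i}$. This partitions the ball into boundedly many sets of diameter at most $\tau$, which proves (D).

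In the other two cases the covariance on $T\times T$ is definable (in $\mathbb R_{\rm an}^{\mathbb R}$ in case 3). It remains to prove doubling, which also gives boundedness by Dudley's theorem.

**Case 2.** Let $\gamma$ be the variogram of $X$ or of $\xi$, respectively. Put
$$O_\tau=\{x:|x|\le1,\ \sqrt{\gamma(x)}\le\tau\},$$
and let $v(\tau)>0$ be its volume. Lemma 9(a) implies $v(5\tau)\le Cv(\tau/2)$ for all $\tau>0$.

Let $t_i\in T$ be $\tau$-separated points in a $\sqrt\gamma$-ball of radius $2\tau$. The sets $t_i+O_{\tau/2}$ are disjoint. Their union has $\sqrt\gamma$-diameter at most $5\tau$ and lies in a fixed bounded set. Split the union into boundedly many pieces of Euclidean diameter at most $1$. Each piece has volume at most $v(5\tau)$, so the number of points is bounded.

**Case 3.** Let $H$ be the Gaussian Hilbert space of $X$. Cauchy's estimates for the covariance show that $t\mapsto X(t)\in H$ is analytic. For $v\in H$, put
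$$F_v(s,t)=\mathbb E\big[v\,(X(s)-X(t))\big].$$
Fix $t_0\in T$. The ring of analytic germs at $(t_0,t_0)$ is Noetherian, so the ideal generated by all the $F_v$ is generated by finitely many $F_{v_1},\dots,F_{v_l}$.

Thus $H$ is the union, over integers $m$, of the closed convex symmetric sets
$$\Big\{v:\ |F_v|\le m\sum_i|F_{v_i}|\ \text{ within distance $1/m$ of }(t_0,t_0)\Big\}.$$
By Baire's theorem one of them contains a ball about $0$. Hence, near $(t_0,t_0)$,
$$d_X=\sup_{\|v\|\le1}|F_v|\asymp\sum_i|F_{v_i}|.$$
The right side is the pullback of a norm on $\mathbb R^l$, so $d_X$ is doubling near $t_0$. Finitely many such neighbourhoods cover $T$. ∎

### Proof of Proposition 4

**Part 1.** Let $f_t$ equal $1$ on $[0,t]$, decrease linearly to $0$ on $[t,t+t^2]$, and vanish afterwards. Put
$$Z(t)=\zeta+\int_0^\infty f_t\,dB,$$
where $B$ is Brownian motion and $\zeta$ is an independent standard normal variable. Let $\xi=Z/\|Z\|_2$ on $[0,c]$, with $c$ small. The covariance of $\xi$ is semialgebraic.

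Let $\Delta=t-s>0$. The function $f_t-f_s$ is nonnegative, has integral comparable to $\Delta$, is supported in an interval of length $\Delta+t^2$, and is at most $\min(1,3\Delta/t^2)$. Therefore
$$\|Z(t)-Z(s)\|_2^2\asymp\frac{\Delta^2}{\Delta+t^2}.$$
Since $\|Z(t)\|_2$ is Lipschitz, (14) gives the same estimate for $\xi$ when $c$ is small.

A ball of small radius $\tau$ about $t$ thus has length comparable to $\tau^2+\tau t$. So Lebesgue measure is doubling, (D) holds, and
$$N([0,c],\tau)\asymp\int_0^c\frac{dt}{\tau^2+\tau t}\asymp\frac{\log(1/\tau)}\tau .$$
For independent copies $\xi_i$, the field $n^{-1/2}\sum_i\xi_i(t_i)$ on $[0,c]^n$ has $a=k=n$ by (2).

**Part 2.** Let $Z$ be stationary with covariance $(1-|x|)_+$, and let $\zeta$ be an independent standard normal variable. Put $X(0)=\zeta$ and
$$X(t)=\frac{\zeta+tZ(1/t)}{1+t^2},\qquad0<t\le1 .$$
This process is continuous, has semialgebraic covariance, and has maximal variance $1$. We have
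$$\mathbb P(\sup X>u)=\mathbb E\,\Psi(u-M/u),\qquad M=0\vee\sup_{x\ge1}\Big(\frac{uZ(x)}x-\frac{u^2}{x^2}\Big).$$

For $y\ge1$, the event $M>y$ means that $Z(x)>b(x):=u/x+yx/u$ for some $x\ge1$. With $x_*=u/\sqrt y$,
$$b(x)^2=4y+\Big(\frac yu\,(x-x_*)\,\frac{x+x_*}{x}\Big)^2 .$$
By Pickands' theorem, $\mathbb P(\sup_{[0,1]}Z>b)\asymp be^{-b^2/2}$ for $b\ge2$. Summing over unit intervals gives
$$\mathbb P(M>y)\le C(1+u/y)\sqrt y\,e^{-2y}.$$
Define $y_0$ by $e^{2y_0}=u/\sqrt{\log u}$. The hazard rate bound and this estimate yield
$$\mathbb E\,\Psi(u-M/u)\le\Psi(u)\,\mathbb Ee^{(1+u^{-2})M}\le Ce^{y_0}\Psi(u).$$

For $y=y_0$, we have $b^2\le4y_0+4$ on $[x_*,x_*+u/y_0]$. This interval contains at least $cu/y_0$ unit intervals at mutual distance at least $1$. The crossings on them are independent, and each has probability at least $cy_0/u$. So $\mathbb P(M>y_0)\ge c$. This gives the matching lower bound $ce^{y_0}\Psi(u)$. ∎

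## 7. The model of Dębicki, Hashorva and Liu in every dimension

Let $X$ be a continuous centered Gaussian field on a compact neighbourhood $T$ of $0\in\mathbb R^n$. Suppose that $\sigma$ attains its maximum $1$ only at $0$, and that, as $s,t\to0$,
$$1-r(s,t)\sim\sum_i\phi_i(|\ell_i(s-t)|),\qquad1-\sigma(t)\sim\sum_j\psi_j(|\ell'_j(t)|).$$
The sums are finite, and $\ell_i,\ell'_j$ are linear forms. The functions $\phi_i,\psi_j$ vanish at $0$ and are regularly varying there, with indices $\alpha_i\in(0,2]$ and $\beta_j>0$.

Choose $q_i(u),q_j'(u)\to0$ with $u^2\phi_i(q_i)\to1$ and $u^2\psi_j(q'_j)\to1$. Put
$$A_ut=(\ell_i(t)/q_i)_i,\qquad A'_ut=(\ell'_j(t)/q'_j)_j.$$
Uniqueness of the maximum makes $A'_u$ injective. As in [DHL], assume that the scales are comparable: all ratios $q_i/q_{i'}$ and $q'_j/q'_{j'}$ converge in $[0,\infty]$.

There is then a basis $e_1,\dots,e_n$ for which the limits
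$$f_l=\lim\frac{A_ue_l}{|A_ue_l|},\qquad f_l'=\lim\frac{A'_ue_l}{|A'_ue_l|}$$
exist, the nonzero $f_l$ are linearly independent, and the $f'_l$ are linearly independent. We set $f_l=0$ if $A_ue_l=0$.

To construct it, group the indices $i$ into classes on which the $q_i$ have the same order, starting with the smallest. Let $V_h$ be the common kernel of the forms in the first $h$ classes. Do the same for the $\ell'_j$. Any two flags of subspaces have a common adapted basis. For $e_l\in V_{h-1}\setminus V_h$, the vector $f_l$ is supported on class $h$. It is a positive multiple of the image of $e_l$ under a fixed injective linear map on $V_{h-1}/V_h$. This gives the independence.

Assume finally that
$$s_l(u):=|A_ue_l|/|A'_ue_l|\longrightarrow s_l\in[0,\infty].$$
Let $I=\{l:s_l=\infty\}$, and let $J$ be its complement. For $x,y\in\mathbb R^I$ and $z\in\mathbb R^J$, put
$$\Gamma(x,z)=\sum_i\Big|\Big(\sum_{l\in I}x_lf_l+\sum_{l\in J}s_lz_lf_l\Big)_i\Big|^{\alpha_i},\qquad G(y,z)=\sum_j\Big|\Big(\sum_{l\in I}y_lf'_l+\sum_{l\in J}z_lf'_l\Big)_j\Big|^{\beta_j}.$$
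Let $W$ be the centered Gaussian field with stationary increments and variance $2\Gamma$. It is a sum of independent fractional Brownian motions evaluated at linear forms.

**Theorem 11.** The limit
$$H(y)=\lim_{S\to\infty}S^{-|I|}\,\mathbb E\sup_{x\in[0,S]^I,\ z\in\mathbb R^J}e^{W(x,z)-\Gamma(x,z)-G(y,z)}$$
exists, its integral over $\mathbb R^I$ is positive and finite, and
$$\mathbb P\Big(\sup_TX>u\Big)\sim\Psi(u)\prod_{l\in I}s_l(u)\int_{\mathbb R^I}H(y)\,dy .$$

If $I=\emptyset$, the integral means the single value of $H$. For $n=2$ the hypotheses cover all six cases of [DHL]. In the basis above, the proof is the classical double-sum argument [Pi1].

*Proof.* By the Borell–TIS inequality, we may restrict to a small neighbourhood of $0$ on which $r\ge0$. Define $\xi,g,\rho$ as in the proof of Theorem 1, and put $\Lambda_u=\prod_{l\in I}s_l(u)$. Use the coordinates
$$t=\sum_{l\in I}\frac{y_le_l}{|A'_ue_l|}+\sum_{l\in J}\frac{z_le_l}{|A'_ue_l|},\qquad x_l=s_l(u)y_l .$$

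The uniform convergence theorem and Potter's bounds [BGT], together with the independence properties of the basis, give the following for large $u$.

- For bounded $(y,z)$, we have $g\to G$ uniformly. If $x-x'$ is also bounded, then $\rho(t,t')^2-2\Gamma(x-x',z-z')\to0$ uniformly.
- Everywhere, $g\ge c|(y,z)|^c-C$.
- On every unit $(x,z)$-cube, $\rho(t,t')\le C|(x-x',z-z')|^c$.
- For $z,z'\in[-L,L]^J$, we have $\rho(t,t')^2\ge c|x-x'|^c-C_L$.

*Truncation.* A unit $(y,z)$-cube is covered by $O(\Lambda_u)$ unit $(x,z)$-cubes. By Lemma 5(a), the points with $(y,z)\notin[-L,L]^n$ contribute at most $\epsilon(L)\Lambda_u\Psi(u)$, where $\epsilon(L)\to0$.

*One cell.* Let $H_{S,L}(y)$ be the expectation in the definition of $H$, with $z$ restricted to $[-L,L]^J$. Consider a cell $(x_0+[0,S]^I)\times[-L,L]^J$ whose position $y_0$ is bounded. Its excursion probability is
$$(H_{S,L}(y_0)+o(1))\Psi(u),$$
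uniformly in $y_0$. Indeed, Lemma 7 and inclusion–exclusion give the corresponding statement on any finite grid. Lemma 6, applied to the $O(\delta^{-C})$ small cubes of a sufficiently fine grid, extends it to the cell on letting $\delta\to0$ and then $\eta\to0$.

*Two blocks.* Take two cells with $S=1$ at $\rho$-distance $R$. If $X$ exceeds $u$ on both, the standardization of $\xi(s)+\xi(t)$ exceeds $u+R^2/(8u)$ somewhere on their product. Since $r\ge0$, the scaled metric of this standardized field is at most $C(\rho(s,s')+\rho(t,t'))$. Lemma 5(a) bounds the probability by $C_Le^{-R^2/8}\Psi(u)$.

*Summation.* Let $P_L(u)$ be the excursion probability over $(y,z)\in[-L,L]^n$, divided by $\Lambda_u\Psi(u)$. Let $S,K$ be positive integers. A union bound over adjacent cells gives
$$\limsup_u P_L(u)\le S^{-|I|}\int_{[-L,L]^I}H_{S,L}(y)\,dy.$$
Bonferroni's inequality for cells separated by gaps of width $K$ gives
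$$\liminf_u P_L(u)\ge(S+K)^{-|I|}\int_{[-L,L]^I}H_{S,L}(y)\,dy-C_L\sum_{j\in\mathbb Z^I,\ |j|\ge K}e^{-c|j|^c}.$$

As a function of the $x$-domain, the expectation defining $H_{S,L}$ is monotone and subadditive. It is translation invariant by the tilting argument preceding Lemma 7. So $H_L=\lim_SS^{-|I|}H_{S,L}$ exists for every $L\le\infty$. Letting $S\to\infty$ and then $K\to\infty$ gives
$$P_L(u)\to\int_{[-L,L]^I}H_L(y)\,dy.$$

Splitting into unit cubes shows that $H=H_\infty$ is integrable and that
$$0\le H(y)-H_L(y)\le C\sum_{j\in\mathbb Z^J,\ |j|\ge L-1}e^{-c|(y,j)|^c}.$$
We may therefore let $L\to\infty$. Positivity follows from Lemma 5(c), applied to the points with $z=0$, $x\in\mathbb Z^I$ and $|y|\le1$. ∎
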